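\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\FOconn}{\mathrm{FO}+\mathrm{conn}}
\newcommand{\FODP}{\mathrm{FO}+\mathrm{DP}}
\newcommand{\disjp}{\mathrm{dp}}

\title{A Short Proof that Separator Logic Cannot Express Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separator logic $\FOconn$ extends first-order logic by predicates for
connectivity after a bounded number of vertex deletions. Schirrmacher,
Siebertz and Vigny proved that it cannot express planarity by analyzing a
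game with connectivity constraints on a ladder and a twisted ladder. We
derive their theorem from two observations. First, the connectivity
predicates are first-order definable once the vertices are ordered along a
Hamiltonian path. Second, the square of a cycle of length at least five is
planar exactly when the length is even. A sentence for planarity would thus
define the parity of a linear order. The proof is self-contained and also
applies to ordered graphs. Reductions from parity also recover the other
inexpressibility results of these authors for separator logic and
disjoint-paths logic.
\end{abstract}

\section{Introduction}

A logical description of a graph problem often comes with an algorithm.
Properties definable in monadic second-order logic can be tested in linear
time on graphs of bounded treewidth~\cite{courcelle}, and properties
definable in first-order logic ($\FO$) in almost linear time on nowhere dense
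classes~\cite{gks}. To know how far such a theorem reaches, one needs to know
what its logic cannot say.

\emph{Separator logic} $\FOconn$ lies between these two logics. It is due to
Schirrmacher, Siebertz and Vigny~\cite{ssv} and, independently, to
Boja\'nczyk~\cite{boj}. Its formulas may ask whether two vertices remain
connected when $k$ given vertices are removed. Its model-checking problem is
fixed-parameter tractable whenever a topological minor is
excluded~\cite{psstv}. The central limitation found
in~\cite[Theorem~3.9]{ssv} is that \emph{separator logic cannot express
planarity}. This led the authors to the stronger \emph{disjoint-paths logic}
$\FODP$.

Their proof compares a circular ladder with a M\"obius ladder in an
Ehrenfeucht--Fra\"iss\'e game whose winning condition includes all
connectivity queries. It fixes four extra pebbles at the twist and maintains
an invariant on two coordinates through a case distinction. It then examines
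blocked rows and diagonals in order to reroute paths from one ladder to the
other. The only other approach that we know of is
Boja\'nczyk's. He characterizes separator logic on graphs of bounded
pathwidth by an aperiodicity condition, and a parity argument then shows that
the existence of two disjoint paths is not
expressible~\cite[Example~3.10]{boj}.

Our proof needs neither a game on graphs nor an algebraic theory, and it never
has to determine which vertex sets are separators. Deleting $k$ vertices cuts
a Hamiltonian path into at most $k+1$ intervals, and connectivity among so few
pieces is first-order definable from the edges and the order of the path. It
remains to find graphs that are definable in the order of a Hamiltonian path
and whose planarity depends on the parity of its length. Squares of cycles are
such graphs. The only logical input is the textbook fact that $\FO$ cannot
tell long linear orders apart, and we include its proof.

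The ingredients have precedents, and our contribution is their combination.
Joining each element of a linear order to its second successor is the classical
reduction from parity to connectivity, see
e.g.~\cite[Chapter~3]{libkin} or~\cite{dawar}. Harary, Karp and
Tutte~\cite{hkt} determined which graphs, and in particular which cycles, have
planar squares. The square of a cycle triangulates an annulus or a M\"obius
strip, so the topological obstruction is the one used in~\cite{ssv}. On words
and trees, connectivity predicates are expressed through the order in
both~\cite{ssv} and~\cite{boj}. Recently, M\"ahlmann et al.~\cite{mahlmann}
gave such a translation for arbitrary graphs equipped with a depth-first
forest order. Our Lemma~\ref{lem:ham} is the easy case in which the forest is
a path, and we prove it directly.

The proof of the main theorem consists of Lemma~\ref{lem:orders},
Lemma~\ref{lem:ham} and the proof of Theorem~\ref{thm:main}. The rest of
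Section~\ref{sec:conn} and Section~\ref{sec:dp} are not needed for it. There
we obtain the remaining inexpressibility results of~\cite{ssv} from
Lemma~\ref{lem:orders} as well.

\section{Preliminaries}

\textbf{Graphs.} All graphs are finite, simple and undirected, and
$[n]=\{1,\ldots,n\}$. We write $P_n$ for the path $1,2,\ldots,n$ and $C_n$ for
the cycle obtained by adding the edge $\{n,1\}$. The \emph{square} $G^2$ of a
graph $G$ has the same vertices as $G$, two of them being adjacent if their
distance in $G$ is $1$ or $2$. A \emph{$K_5$-minor} is given by five disjoint
connected vertex sets with an edge between any two of them. A planar graph has
no $K_5$-minor. A graph is \emph{$k$-connected} if it has more than $k$
vertices and cannot be disconnected by deleting fewer than $k$ of them. Paths
are \emph{internally disjoint} if any vertex shared by two of them is an end
of both. A single vertex counts as a path.

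\medskip\noindent\textbf{Logic.} We view a graph as a structure with an edge
relation $E$. An \emph{ordered graph} also carries a linear order $<$ of its
vertices. Graphs on $[n]$ always carry the natural order. We write $L_n$ for
$([n],<)$ and $\FO[<]$ for first-order logic over $<$ alone. Let $(G_n)$ be a
sequence of graphs with $V(G_n)=[n]$. A predicate is \emph{order-definable} on
$(G_n)$ if a single $\FO[<]$ formula, evaluated in $L_n$, defines its
interpretation in $G_n$ for all large $n$.

In each round of the \emph{Ehrenfeucht--Fra\"iss\'e game}, Spoiler selects an
element of one of two structures and Duplicator selects an element of the
other. Duplicator wins if in the end the selected pairs form a partial
isomorphism. If she has a winning strategy for $q$ rounds, then the structures
agree on all first-order sentences of quantifier rank at most $q$, see
e.g.~\cite[Chapter~3]{libkin}. We use this only in the following classical
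lemma.

\begin{lemma}\label{lem:orders}
Let $\varphi$ be a first-order sentence all of whose predicates are
order-definable on $(G_n)$. Then $\varphi$ has the same truth value in $G_n$
for all large $n$.
\end{lemma}

\begin{proof}
Replacing each predicate by its definition gives an $\FO[<]$ sentence that,
for large $n$, holds in $L_n$ if and only if $\varphi$ holds in $G_n$. So it
suffices to show that Duplicator wins the $q$-round game on $L_m$ and $L_n$
whenever $m,n\geq 3^q$. For $q=0$ this is trivial.

Consider $q+1$ rounds, and let $t=3^q$ and $m,n\geq 3t\geq 2t+1$. If Spoiler's
first element has fewer than $t$ elements on one side, Duplicator takes the
element with equally many on that side. Otherwise she takes any element with
at least $t$ elements on each side. Now the two parts to the left of the
selected elements have equal size or both have size at least $t$, and the same
is true on the right. On each side she therefore wins the $q$-round game, by
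copying or by induction. She plays these two games side by side, and answers
either of the first two elements by the other.
\end{proof}

\section{Separator logic}\label{sec:conn}

\begin{definition}[\cite{boj,ssv}]
For $k\geq 0$, the predicate $\conn_k(x,y,z_1,\ldots,z_k)$ holds in a graph $G$
if $G-\{z_1,\ldots,z_k\}$ contains $x$, $y$ and a path between them. The logic
$\FOconn$ is first-order logic over $E$ and all these predicates. Its fragment
$\FOconn_k$ admits $\conn_\ell$ only for $\ell\leq k$.
\end{definition}

\subsection{Separator logic along a Hamiltonian path}

\begin{lemma}\label{lem:ham}
For every $k$ there is a first-order formula over $E$ and $<$ that defines
$\conn_k$ in all graphs $G$ on $[n]$ that contain the path $P_n$, for all $n$.
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\ldots,z_k\}$. The set $[n]\setminus Z$ consists of at most $k+1$
maximal intervals, each of which is connected in $G-Z$. Turning these
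intervals into cliques therefore does not change the components of $G-Z$. In
the resulting graph, a shortest path has at most two vertices in each clique,
and hence at most $2k+1$ edges. The formula
\[
\mathrm{step}(u,v):=\bigwedge_{i\leq k}(u\neq z_i\wedge v\neq z_i)\wedge
\Bigl(E(u,v)\vee\bigwedge_{i\leq k}\neg(u<z_i<v\vee v<z_i<u)\Bigr)
\]
says that $u$ and $v$ are equal or adjacent vertices of that graph. So
$\conn_k(x,y,z_1,\ldots,z_k)$ is equivalent to
\[
\exists u_0\ldots\exists u_{2k+1}\Bigl(u_0=x\wedge u_{2k+1}=y\wedge
\bigwedge_{0\leq j\leq 2k}\mathrm{step}(u_j,u_{j+1})\Bigr).\qedhere
\]
\end{proof}

\subsection{The limits of separator logic}

\begin{theorem}[cf.~{\cite[Theorem~3.9]{ssv}}]\label{thm:main}
No sentence of $\FOconn$ defines the planar graphs, even if it may use a
linear order of the vertices.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=1.5pt}]
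\foreach \i in {1,3,5,7} {\node[vx] (a\i) at (45*\i:0.8) {$\i$};}
\foreach \i in {2,4,6,8} {\node[vx] (a\i) at (45*\i:2) {$\i$};}
\foreach \i/\j/\k in {1/2/3,2/3/4,3/4/5,4/5/6,5/6/7,6/7/8,7/8/1,8/1/2}
  {\draw (a\i)--(a\j); \draw (a\i)--(a\k);}
\begin{scope}[xshift=6cm]
\foreach \i in {1,2,3} {\node[vx] (b\i) at (40*\i:1.9) {$\i$};}
\foreach \i in {4,6,8} {\node[vx,fill=blue!25] (b\i) at (40*\i:1.9) {$\i$};}
\foreach \i in {5,7,9} {\node[vx,fill=red!25] (b\i) at (40*\i:1.9) {$\i$};}
\foreach \i/\j/\k in {1/2/3,2/3/4,3/4/5,4/5/6,5/6/7,6/7/8,7/8/9,8/9/1,9/1/2}
  {\draw (b\i)--(b\j); \draw (b\i)--(b\k);}
\draw[very thick,blue] (b4)--(b6)--(b8);
\draw[very thick,red] (b5)--(b7)--(b9);
\end{scope}
\end{tikzpicture}
\caption{A plane drawing of $C_8^2$ and a $K_5$-minor in $C_9^2$.}
\label{fig:squares}
\end{figure}

\begin{proof}
For $n\geq 5$, the graph $C_n^2$ is planar if and only if $n$ is even, see
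Figure~\ref{fig:squares}.
\begin{itemize}
\item Let $n$ be even. Draw $C_n$ as a closed curve, with the edges between
odd vertices inside and the edges between even vertices outside. Edges on the
same side span non-overlapping arcs of the curve, so no crossing is needed.
\item Let $n$ be odd. The sets $A=\{4,6,\ldots,n-1\}$ and $B=\{5,7,\ldots,n\}$
are connected, and the edge $\{4,5\}$ joins them. The vertices $1,2,3$ form a
triangle. They have the respective neighbors $n-1,4,4$ in $A$ and $n,n,5$ in
$B$. Hence $\{1\},\{2\},\{3\},A,B$ give a $K_5$-minor.
\end{itemize}
The successor relation of $C_n$ is defined in $L_n$ by
\[
s(u,v):=\bigl(u<v\wedge\neg\exists w\,(u<w<v)\bigr)\vee
\forall w\,(v\leq w\leq u),
\]
and two vertices are adjacent in $C_n^2$ if and only if one is reached from
the other by one or two $s$-steps. So $E$ is order-definable on $(C_n^2)$, and
by Lemma~\ref{lem:ham} so is every $\conn_k$. By Lemma~\ref{lem:orders}, a
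sentence of $\FOconn$, with or without $<$, has the same truth value in
$C_n^2$ for all large $n$. It therefore does not define planarity.
\end{proof}

Squares of paths give the corresponding result for disjoint
paths~\cite[Corollary~3.10]{ssv}. As in~\cite[Example~3.10]{boj}, two paths
suffice.

\begin{corollary}
No formula of $\FOconn$ says of four distinct vertices $x_1,y_1,x_2,y_2$ that
there are disjoint paths from $x_1$ to $y_1$ and from $x_2$ to $y_2$.
\end{corollary}

\begin{proof}
For $n\geq 4$, we ask for disjoint paths in $P_n^2$ from $1$ to $n-1$ and from
$2$ to $n$. If $n$ is even, the odd vertices and the even vertices form such
paths. Conversely, no edge jumps over a pair $\{i,i+1\}$, so each of two such
paths contains exactly one vertex of every such pair. The path starting in $1$
then consists of the odd vertices, and $n$ is even.

The four terminals are definable from $<$, so a formula as in the statement
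would give a sentence that holds in $P_n^2$ exactly for even $n$. This
contradicts Lemma~\ref{lem:orders}, because $E$ and, by Lemma~\ref{lem:ham},
all $\conn_k$ are order-definable on $(P_n^2)$.
\end{proof}

To separate the fragments $\FOconn_k$, we keep the idea
of~\cite[Theorem~3.12]{ssv} and make the predicates trivial by adding
universal vertices. The same graphs will serve for disjoint-paths logic. For
$m\geq 1$ and $n\geq m+2$, let $H^m_n$ be the graph on $[n]$ in which every
vertex of $[m]$ is adjacent to all other vertices, and whose remaining edges
are $\{m+1,n\}$ and $\{i,i+2\}$ for $m<i\leq n-2$. For fixed $m$, the edge
relation is order-definable on $(H^m_n)$.

The graph $H^m_n-[m]$ consists of a path on the odd vertices, a path on the
even vertices, and the edge $\{m+1,n\}$. This edge joins the two paths exactly
when $n-m$ is even. Deleting any other set of at most $m$ vertices leaves a
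universal vertex. Hence
\begin{equation}\label{eq:H}
H^m_n\text{ is $(m+1)$-connected}\quad\Longleftrightarrow\quad
n-m\text{ is even}.
\end{equation}

\begin{theorem}[\cite{ssv}]
For every $k\geq 0$, the class of $(k+2)$-connected graphs is definable in
$\FOconn_{k+1}$ but not in $\FOconn_k$.
\end{theorem}

\begin{proof}
To define the class, state that there are more than $k+2$ vertices and that
$\conn_{k+1}(x,y,\bar z)$ holds whenever $x$ and $y$ do not occur in $\bar z$.
Now let $m=k+1$ and $\ell\leq k$. In $H^m_n$ a universal vertex survives any
$\ell$ deletions, so $\conn_\ell(x,y,\bar z)$ says only that $x$ and $y$ do not
occur in $\bar z$. This is order-definable, and we conclude by
Lemma~\ref{lem:orders} and~\eqref{eq:H}.
\end{proof}

\section{Disjoint-paths logic}\label{sec:dp}

\begin{definition}[\cite{ssv}]
For $k\geq 1$, the predicate $\disjp_k[(x_1,y_1),\ldots,(x_k,y_k)]$ holds in a
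graph if it has $k$ internally disjoint paths of which the $i$th has ends $x_i$
and $y_i$. The logic $\FODP$ is first-order logic over $E$ and all these
predicates. Its fragment $\FODP_k$ admits $\disjp_\ell$ only for $\ell\leq k$.
\end{definition}

The next two theorems are proved in~\cite{ssv} by a further game on cycles and
by lexicographic products, respectively. Lemma~\ref{lem:orders} lets us avoid
both.

\begin{theorem}[\cite{ssv}]
Neither $\FOconn$ nor $\FODP$ can define the bipartite graphs.
\end{theorem}

\begin{proof}
The cycle $C_n$ is bipartite exactly for even $n$. By Lemma~\ref{lem:orders},
it suffices to show that all predicates are order-definable on $(C_n)$. For
$E$ and $\conn_k$, use the formula $s$ above and Lemma~\ref{lem:ham}. For
$\disjp_k$, let
\[
\alpha_i^0(w):=x_i\leq w\leq y_i\vee y_i\leq w\leq x_i,\qquad
\alpha_i^1(w):=\neg(x_i<w<y_i\vee y_i<w<x_i).
\]
If $x_i\neq y_i$, these formulas define the vertex sets of the only two paths
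between $x_i$ and $y_i$. If $x_i=y_i$, then $\alpha_i^0$ defines the only such
path, and $\alpha_i^1$ defines a superset of it, so choosing $\alpha_i^1$ below
never helps. Thus $\disjp_k$ is defined by
\[
\bigvee_{c\in\{0,1\}^k}\ \bigwedge_{i<j}\ \forall w\,
\bigl(\alpha_i^{c_i}(w)\wedge\alpha_j^{c_j}(w)\rightarrow
w\in\{x_i,y_i\}\cap\{x_j,y_j\}\bigr).\qedhere
\]
\end{proof}

\begin{theorem}[\cite{ssv}]
For every $k\geq 1$, the class of $2k$-connected graphs is not definable in
$\FODP_k$, and $\FODP_{k+1}$ is strictly more expressive than $\FODP_k$.
\end{theorem}

\begin{proof}
Let $m=2k-1$ and $\ell\leq k$. We show that $\disjp_\ell$ is always true in
$H^m_n$. Pairs of equal or adjacent terminals are linked by paths without inner
vertices. Suppose that $t\geq 1$ pairs remain. These pairs avoid $[m]$, so at
least $m-2(k-t)=2t-1\geq t$ vertices of $[m]$ are not terminals. We link each
remaining pair through its own such vertex. By Lemma~\ref{lem:orders}, every
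sentence of $\FODP_k$ thus has the same truth value in $H^m_n$ for all large
$n$, and~\eqref{eq:H} gives the first assertion.

Now consider the $\FODP_{k+1}$ sentence stating that there are
$z_1,\ldots,z_m$ and $x,y\notin\{z_1,\ldots,z_m\}$ such that
$E(z_{2i-1},z_{2i})$ for all $1\leq i<k$ and
\[
\neg\,\disjp_{k+1}[(z_1,z_2),\ldots,(z_{m-2},z_{m-1}),(z_m,z_m),(x,y)].
\]
The first $k$ paths need no inner vertices, and the last one has to avoid all
$z_i$. So the displayed formula says that $\{z_1,\ldots,z_m\}$ separates $x$
from $y$. If $n-m$ is even, the sentence fails in $H^m_n$ by~\eqref{eq:H}. If
$n-m$ is odd, it holds with $z_i=i$. Hence it is not equivalent to any sentence
of $\FODP_k$.
\end{proof}

\section{Conclusion}

On graphs ordered along a Hamiltonian path, separator logic is no stronger than
first-order logic. On squares of cycles, planarity is parity. Together these
facts show that separator logic cannot express planarity. More generally, to
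place a property outside separator logic, it is enough to add order-definable
edges to the paths $P_n$ so that the property holds for infinitely many $n$ and
fails for infinitely many $n$.

\begin{thebibliography}{9}

\bibitem{boj}
Miko{\l}aj Boja\'nczyk.
Separator logic and star-free expressions for graphs.
arXiv:2107.13953, 2021.

\bibitem{courcelle}
Bruno Courcelle.
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
\emph{Information and Computation}, 85(1):12--75, 1990.

\bibitem{dawar}
Anuj Dawar.
Topics in logic and complexity, Handout~7.
Lecture notes, University of Cambridge, 2010.

\bibitem{gks}
Martin Grohe, Stephan Kreutzer, and Sebastian Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{Journal of the ACM}, 64(3):17, 2017.

\bibitem{hkt}
Frank Harary, Richard M. Karp, and William T. Tutte.
A criterion for planarity of the square of a graph.
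\emph{Journal of Combinatorial Theory}, 2:395--405, 1967.

\bibitem{libkin}
Leonid Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{mahlmann}
Nikolas M\"ahlmann, Patrice Ossona de Mendez, Nicole Schirrmacher, Sebastian
Siebertz, Giannos Stamoulis, Dimitrios M. Thilikos, and Alexandre Vigny.
A logic for minor-free graph classes: model checking, dependence, and
combinatorial reconfiguration.
arXiv:2610.05263, 2026.

\bibitem{psstv}
Micha{\l} Pilipczuk, Nicole Schirrmacher, Sebastian Siebertz, Szymon
Toru\'nczyk, and Alexandre Vigny.
Algorithms and data structures for first-order logic with connectivity under
vertex failures.
arXiv:2111.03725, 2021.

\bibitem{ssv}
Nicole Schirrmacher, Sebastian Siebertz, and Alexandre Vigny.
First-order logic with connectivity operators.
In \emph{CSL 2022}, volume 216 of LIPIcs, 2022. arXiv:2107.05928.

\end{thebibliography}

\end{document}
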